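\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title{Division of distributions on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H07, 46F25, 46F10, 13C11}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Nk}{\mathcal{N}}
\newcommand{\Ek}{\mathcal{E}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\supp}{supp}
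\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\Pk$ be the algebra of Wiener polynomials, i.e., finite sums of
multiple Wiener integrals. We prove that every Watanabe distribution can be
divided by every nonzero element of $\Pk$. More generally, a finite linear
system with coefficients in $\Pk$ has a distribution solution as soon as the
algebraic compatibility conditions hold. We also show that such a system has
a Malliavin smooth solution precisely when it is formally solvable along
almost every finite-dimensional slice.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonzero polynomial on $\R^n$. Answering a question of Schwartz,
H\"ormander, \cite{Ho}, and \L ojasiewicz, \cite{Lo}, proved that the equation
\begin{equation}\label{div}
FT=S
\end{equation}
has a tempered solution $T$ for each tempered distribution $S$. Malgrange,
\cite{Ma1,Ma2}, extended this to matrices $F$. He showed that a linear system
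with analytic coefficients has a smooth solution if it has a formal solution
at each point, and deduced that smooth functions are flat over analytic
functions.

\smallskip
On Wiener space the part of the Schwartz space is played by the algebra $\D$
of Malliavin smooth functionals, and that of the tempered distributions by its
dual $\D'$, introduced by Watanabe, \cite{Wa}. The natural polynomials are
the finite sums of multiple Wiener integrals. They form an algebra $\Pk$ that
contains, e.g., the iterated integrals of Brownian motion.

This paper is about Schwartz's division problem in this setting. If $F$ is
real and nondegenerate in the sense of Malliavin, then tempered distributions
can be composed with $F$, see \cite{Wa,AM}, and this solves \eqref{div} for
smooth $S$. For a general $F\in\Pk$ the Carbery--Wright inequality,
\cite{CW}, only gives that small negative powers of $|F|$ are integrable.
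Division by a polynomial has been studied for another kind of generalized
functions of infinitely many variables by Uglanov, \cite{Ug}. As far as we
know, the problem in $\D'$ has not been settled before, even for one equation.

The classical proofs do not carry over. The ring $\Pk$ is not Noetherian, and
the \L ojasiewicz inequality fails on the Cameron--Martin space $\ell^2$
already for $\sum 2^{-i}x_i^2$. Nor can one simply divide in finitely many
variables and treat the others as parameters, since the constants in the
finite-dimensional theorems are not locally bounded functions of the
coefficients.

\smallskip
Theorem~\ref{inj} below solves the problem for all finite systems. If $F$ is a
matrix over $\Pk$, then \eqref{div} is solvable in $\D'$ if and only if $S$
satisfies the linear relations over $\Pk$ that hold between the rows of $F$.
In particular one can always divide by a single nonzero Wiener polynomial. No
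nondegeneracy is assumed, and the kernels of the multiple integrals are
arbitrary.

Theorem~\ref{formal} is the counterpart for smooth functionals. It says that
$FU=\Psi$ is solvable in $\D$ if and only if it is solvable in formal power
series along almost every finite-dimensional slice. This condition involves no
estimates. For instance, it follows that $1/F$ has moments of all orders if
and only if almost no slice meets the zero set of $F$,
Corollary~\ref{moments}.

\smallskip
The proofs rest on the theorem of Erman, Sam and Snowden, \cite{ESS1}, that
the ring of formal forms in infinitely many variables is a polynomial ring. We
deduce from it that $\Pk$ has free generators, and that each finite set $G$ of
them is a submersion along coordinate planes outside sets of very small
measure. That polynomials of bounded degree can be expressed by a few
polynomials that behave like independent variables is the principle behind the
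work of Ananyan and Hochster, \cite{AH}. An approximate version for Gaussian
polynomials is due to Kane, \cite{Ka}, and related results on Malliavin
determinants are found in \cite{Ku,HMP}. The main new step is the
construction of an extension operator that exhibits $\D$, as a module over
$\C[G]$, as a direct summand of a space of vector-valued Schwartz functions.
To that space Malgrange's theorem applies.

\smallskip
Section~\ref{prel} contains background material. The generators are
constructed in Section~\ref{gen} and estimated in Section~\ref{nondeg}. The
division theorems are stated and discussed in Section~\ref{main}, and
proved in Section~\ref{proofs}.

\section{Functionals on Wiener space}\label{prel}

Let $\Omega=\R^\N$, with coordinates $x_1,x_2,\ldots$, let $\gamma$ be the
standard Gaussian product measure, and let $H=\ell^2$. After a choice of
orthonormal basis this covers every abstract Wiener space with separable
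infinite-dimensional Cameron--Martin space. The facts in
Sections~\ref{smooth} and~\ref{poly} can be found in \cite{Bo,Nu}.

\subsection{Smooth functionals and distributions}\label{smooth}
A \emph{cylindrical polynomial} is a complex polynomial in finitely many of the
$x_i$. Let $D$ be the gradient along $H$, let $\partial_i=\partial/\partial
x_i$, and put
\[
\|\Phi\|_{m,p}=\sum_{j\le m}\big\|\,|D^j\Phi|\,\big\|_{L^p(\gamma)},
\qquad m\ge0,\quad 1\le p<\infty,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. The completion $\D$ of the
cylindrical polynomials with respect to all these norms is a Fr\'echet
algebra. The elements of its dual $\D'$ are the \emph{Watanabe distributions}.
They are multiplied by elements of $\D$ by duality. If $Z\in\D^N$ is real and
$u$ is a smooth function with bounded derivatives, then $u(Z)\in\D$ and the
chain rule holds.

A real vector $Z\in\D^N$ is \emph{nondegenerate} if the inverse of
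$\det(\langle DZ_i,DZ_j\rangle)$ is in $L^p$ for all $p<\infty$. By
Malliavin's theorem, see \cite[Section~2.1]{Nu}, the law of such a $Z$ has a
bounded density.

\subsection{Wiener polynomials}\label{poly}
Let $\Pk_d$ be the closure in $L^2(\gamma)$ of the cylindrical polynomials of
degree at most $d$, i.e., the sum of the Wiener chaoses of order at most $d$,
and let $\Pk=\bigcup_d\Pk_d$. By hypercontractivity $\Pk_d\subset\D$, and $\D$
and $L^2$ induce the same topology on $\Pk_d$.

Each $\Phi\in\Pk_d$ has an expansion $\sum_{|\alpha|\le d}c_\alpha H_\alpha(x)$
in products of monic Hermite polynomials. Its \emph{symbol} is the formal sum
\[
\sigma_d\Phi=\sum_{|\alpha|=d}c_\alpha x^\alpha .
\]
The kernel of $\sigma_d$ is $\Pk_{d-1}$. For $\Phi\in\Pk_d$ and $\Psi\in\Pk_e$
we have $\Phi\Psi\in\Pk_{d+e}$, $\partial_i\Phi\in\Pk_{d-1}$, and
\begin{equation}\label{symbol}
\sigma_{d+e}(\Phi\Psi)=\sigma_d\Phi\cdot\sigma_e\Psi,\qquad
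\sigma_{d-1}(\partial_i\Phi)=\partial_i\sigma_d\Phi .
\end{equation}
This is clear for cylindrical polynomials and follows in general by continuity.

\subsection{Slices and random shifts}\label{slices}
Write $x=(x',x'')$, where $x'=(x_1,\ldots,x_n)$. We call $\R^n\times\{x''\}$ an
\emph{$n$-slice}, and ``almost every $n$-slice'' refers to the law of $x''$. By
Fubini's theorem and the Sobolev embedding, each $\Phi\in\D$ has a
representative that is smooth on almost every $n$-slice, and we always use
this one. For the same reason, if $\Phi_\nu\to\Phi$ in $\D$, then a subsequence
converges in $C^\infty(\R^n)$ on almost every $n$-slice.

Thus, if $I\subset\N$ is finite, $\Phi(x+h)$ is a smooth function of
$h\in\R^I$ for almost every $x$. If $\Phi\in\Pk_d$, then
\begin{equation}\label{taylor}
\Phi(x+h)=\sum_{|\beta|\le d}\partial^\beta\Phi(x)\,h^\beta/\beta!,
\qquad h\in\R^I.
\end{equation}

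\begin{lma}\label{shift}
Assume that $|I|=k$ and that $s\colon\Omega\to\R^I$ has components in $\D$ and
satisfies $|s|\le1$. If $\Phi\in\Pk$, then $\Phi^s(x):=\Phi(x+s(x))$ is in
$\D$, and
\[
\|\Phi^s\|_{m,p}\le C\,(1+\|s\|_{m,2mp})^m\,\|\Phi\|_{m+k,4p},\qquad m,p\ge1,
\]
where $C$ only depends on $k$, $m$, and $p$.
\end{lma}

\begin{proof}
By \eqref{taylor}, $\Phi\mapsto\Phi^s$ is a continuous mapping $\Pk_d\to\D$, so
we may assume that $\Phi$ is cylindrical. The differential of $x+s(x)$ has
operator norm at most $1+|Ds|$. Hence the chain rule gives, for $j\le m$,
\[
|D^j\Phi^s(x)|\le C\Big(1+\sum_{i=1}^m|D^is(x)|\Big)^m
\sum_{i\le m}\sup_{h\in[-1,1]^I}|D^i\Phi(x+h)|.
\]
By the embedding $W^{k,1}\subset L^\infty$ on the $k$-dimensional cube, the
last sum is at most
\[
C\sum_{i\le m+k}\int_{[-1,1]^I}|D^i\Phi(x+h)|\,dh .
\]
The Cameron--Martin formula shows that
$\|f(\cdot+h)\|_{L^{2p}}\le C\|f\|_{L^{4p}}$ when $|h|\le\sqrt k$. Now the
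lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Division in the Schwartz space}
We use Malgrange's theorem, \cite[Chapter~VI]{Ma2}, in the following form.

\smallskip\noindent
\emph{Let $M$ be a matrix of real analytic functions on a real analytic
manifold and let $f$ be a smooth vector-valued function. If $Mu=f$ has a formal
power series solution at each point, then it has a smooth solution.}

\smallskip
Let $\Sk$ be the Schwartz space on $\R^k_y$. For a Fr\'echet space $X$ let
$\Sk(X)=\Sk\hot X$ be the space of $X$-valued Schwartz functions. Given an
$r\times s$ matrix $P$ over $\C[y]$, we let $\Nk(P)$ be the set of rows
$\Lambda\in(\Sk')^r$ that have support at a single point and satisfy
$\Lambda P=0$. By Krull's intersection theorem, $f\in\Sk^r$ is annihilated by
$\Nk(P)$ if and only if $Pu=f$ is formally solvable at each point.

The next lemma is a standard consequence of Malgrange's theorem.

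\begin{lma}\label{schwartz}
Let $Q$ be a matrix whose columns generate the kernel of $P$ in $\C[y]^s$.

\smallskip\noindent
(i) The image $P\Sk(X)^s$ is the closed subspace of $\Sk(X)^r$ that is
annihilated by $\Nk(P)$.

\smallskip\noindent
(ii) The kernel of $P$ in $\Sk(X)^s$ is the image of $Q$.

\smallskip\noindent
(iii) The mapping $P\colon\Sk(X)^s\to P\Sk(X)^s$ has a continuous linear right
inverse.
\end{lma}

\begin{proof}
First let $X=\C$. We identify $\Sk$ with the smooth functions on the sphere
$\R^k\cup\{\infty\}$ that are flat at $\infty$. For large $N$ the matrix
$M=(1+|y|^2)^{-N}P$ is real analytic on the sphere. If $f\in\Sk^r$ is
annihilated by $\Nk(P)$, then $f=Mu$ for a smooth $u$ on the sphere. The Taylor
series of $u$ at $\infty$ is in the kernel of $M$. Since formal series are flat
over convergent ones, it is a combination, with formal coefficients, of
convergent elements of the kernel. By Borel's lemma we can therefore subtract a
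smooth element of the kernel so that $u$ becomes flat at $\infty$. This proves
(i).

Formal series are flat over polynomials, so (ii) follows from (i) applied to
$Q$. Thus the kernel of $P$ is a quotient of a power of $\Sk$, whereas its
image is a closed subspace of $\Sk^r$. A short exact sequence of nuclear
Fr\'echet spaces with such end terms splits, by the Vogt--Wagner theorem,
\cite{VW}. This gives (iii).

Now let $X$ be arbitrary and put $L=P\Sk^s$. A short exact sequence of nuclear
Fr\'echet spaces remains exact after $\hot X$, see \cite{Gr}. Hence $L\hot X$
is the kernel of $\Sk(X)^r\to(\Sk^r/L)\hot X$, so it consists of the $U$ such
that $\langle T,U\rangle\in L$ for all $T\in X'$. Tensoring the right inverse
above with the identity on $X$ we get $P\Sk(X)^s=L\hot X$ and (iii). Finally
(i) and (ii) follow from the scalar case applied to each $\langle T,U\rangle$.
\end{proof}

\section{Free generators of $\Pk$}\label{gen}

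Let $B_d$ be the space of all formal sums $\sum_{|\alpha|=d}c_\alpha x^\alpha$
with real coefficients, let $B=\bigoplus_dB_d$, and let
$B_+=\bigoplus_{d>0}B_d$. The $\partial_i$ are derivations of the graded ring
$B$, and Euler's identity $\sum_ix_i\partial_ig=d\cdot g$ holds for $g\in B_d$.
We recall \cite[Theorem~1.1]{ESS1} for the field $\R$.

\begin{thm}[Erman--Sam--Snowden]\label{ess}
The graded ring $B$ is a polynomial ring. That is, homogeneous elements whose
classes form a basis of $B_+/B_+^2$ are algebraically independent and generate
$B$.
\end{thm}

Let $A_d\subset B_d$ be the space of symbols of real elements of $\Pk_d$. By
\eqref{symbol}, $A=\bigoplus_dA_d$ is a subring of $B$ that is stable under
each $\partial_i$. If a symbol is a finite sum of products of formal forms,
these forms need not have square summable coefficients. However, they can be
replaced by forms that do.

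\begin{lma}\label{descent}
We have $A\cap B_+^2=A_+^2$.
\end{lma}

\begin{proof}
Clearly $A_+^2\subset A\cap B_+^2$. Assume that equality holds in degrees less
than $d$, and take $g\in A_d\cap B_+^2$. Choose a family $y$ of homogeneous
elements of $A$ that gives a basis of $A_+/A_+^2$ in degrees less than $d$.
Then $A_e\subset\R[y]$ for $e<d$. By assumption $y$ is linearly independent
modulo $B_+^2$, so by Theorem~\ref{ess} there is a homogeneous family $w$ such
that $B$ is the polynomial ring $\R[y,w]$. Since $g\in B_+^2$, only variables
of degree less than $d$ occur in $g$. It is enough to prove that no $w$ occurs.

Otherwise, let $w_0$ have maximal degree among the $w$ that occur in $g$, and
consider the derivation $\delta=\partial/\partial w_0$ of $B$. Let $v$ be any
variable that occurs in $g$. If $v$ belongs to $y$, then
$\partial_iv\in\R[y]$. If $v$ belongs to $w$, then $\partial_iv$ has lower
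degree than $w_0$. In both cases $\delta\partial_iv=0$. Also
$\partial_i\delta v=0$, since $\delta v$ is constant. Thus the derivation
$[\delta,\partial_i]$ annihilates $g$, and so
\[
\partial_i\delta g=\delta\partial_ig=0
\]
for all $i$, because $\partial_ig\in A_{d-1}\subset\R[y]$. As $\delta g$ is
homogeneous of positive degree, Euler's identity gives $\delta g=0$. This
contradicts the choice of $w_0$.
\end{proof}

From now on we fix real Wiener polynomials $Y_a\in\Pk_{d_a}$, $a\in\Gamma$,
whose symbols $y_a=\sigma_{d_a}Y_a$ form a basis of $A_+/A_+^2$. We refer to
the $Y_a$ as the \emph{generators}. In polynomials in variables indexed by
$\Gamma$, the variable with index $a$ is given the weight $d_a$.

\begin{prop}\label{free}
The rings $A=\R[y_a]$ and $\Pk=\C[Y_a]$ are polynomial rings in the indicated
variables. The real elements of $\Pk_d$ are the $p(Y)$, where $p$ is a real
polynomial of weight at most $d$. Moreover, $\sigma_d(p(Y))=p_d(y)$, where
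$p_d$ is the part of $p$ of weight $d$.
\end{prop}

\begin{proof}
The $y_a$ generate $A$, and they are algebraically independent by
Lemma~\ref{descent} and Theorem~\ref{ess}. The formula for the symbol follows
from \eqref{symbol}, and it shows that $p(Y)\ne0$ if $p\neq0$. If
$\Phi\in\Pk_d$ is real, then $\sigma_d\Phi=p_d(y)$ for some $p_d$, and hence
$\Phi-p_d(Y)\in\Pk_{d-1}$. We conclude by induction on $d$.
\end{proof}

The next lemma says that the Jacobian minors of finitely many $y_a$ cannot be
killed by finitely many equations. The use of Euler's identity for this purpose
is borrowed from \cite{AH,ESS2}.

\begin{lma}\label{minor}
Let $g_1,\ldots,g_k$ be distinct elements among the $y_a$ and let
$\Gamma'\subset\Gamma$ be finite. Then there is $I\subset\N$, $|I|=k$, such
that $\det(\partial_ig_j)_{i\in I,\,j\le k}$ is not in the ideal of $A$
generated by the $y_a$, $a\in\Gamma'$.
\end{lma}

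\begin{proof}
Let $\pi$ be the homomorphism from $A$ to the domain
$A'=\R[y_a;\ a\notin\Gamma']$ that sets $y_a=0$ for $a\in\Gamma'$. Assume that
$\pi$ annihilates all the minors. Then there are $b_j\in A'$, not all zero,
such that
\[
\sum_jb_j\,\pi(\partial_ig_j)=0,\qquad i=1,2,\ldots.
\]
Let $\Gamma''$ be the finite set of indices of the variables that occur in the
$b_j$. Give these variables real values such that the $b_j$ become numbers
$c_j$ that are not all zero, and let $\pi_1$ be $\pi$ followed by this
substitution. Then
\begin{equation}\label{relation}
\sum_jc_j\,\pi_1(\partial_ig_j)=0,\qquad i=1,2,\ldots.
\end{equation}
Let $\pi_0$ set $y_a=0$ for all $a\in\Gamma'\cup\Gamma''$. If $f\in A_e$, then
$\pi_1f-\pi_0f$ only has terms of degree less than $e$.

Let $d$ be the largest degree of a $g_j$ with $c_j\ne0$, and let $g$ be the sum
of the $c_jg_j$ of degree $d$. The part of \eqref{relation} of degree $d-1$
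reads $\pi_0(\partial_ig)=0$. Hence
\[
\partial_ig=\sum_{a\in\Gamma'\cup\Gamma''}f_{ia}y_a,
\]
where $f_{ia}\in A_{d-1-d_a}$, and $f_{ia}=0$ if $d_a\ge d$. A monomial is
divisible by only finitely many $x_i$, so $\sum_ix_if_{ia}$ is a well-defined
element of $B_+$. By Euler's identity,
\[
d\cdot g=\sum_{a\in\Gamma'\cup\Gamma''}\Big(\sum_ix_if_{ia}\Big)y_a\in B_+^2 .
\]
Lemma~\ref{descent} now gives $g\in A_+^2$. This is impossible, since $g$ is a
nontrivial linear combination of the $y_a$.
\end{proof}

\section{Nondegeneracy of the generators}\label{nondeg}

We now turn Lemma~\ref{minor} into an estimate. We need the Remez-type
inequality of Brudnyi and Ganzburg, \cite{BG}: if $p$ is a real polynomial of
degree at most $e$ on a convex body $K\subset\R^n$, then
\begin{equation}\label{remez}
\operatorname{vol}\{t\in K;\ |p(t)|\le\epsilon\}\le
4n\operatorname{vol}(K)\,\big(\epsilon/\sup\nolimits_K|p|\big)^{1/e}.
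\end{equation}

\begin{prop}\label{small}
Let $G=(G_1,\ldots,G_k)$ be a tuple of distinct generators. There are sets
$I_1,I_2,\ldots\subset\N$, each with $k$ elements, such that the minors
$\Delta_\ell=\det(\partial_iG_j)_{i\in I_\ell,\,j\le k}$ have the following
property. For each $N$ there are $L$ and $C$ such that
\begin{equation}\label{ball}
\gamma\Big\{\max_{\ell\le L}|\Delta_\ell|\le\epsilon\Big\}\le C\epsilon^N,
\qquad 0<\epsilon<1.
\end{equation}
\end{prop}

By the Cauchy--Binet formula,
$\det(\langle DG_i,DG_j\rangle)\ge\Delta_\ell^2$ for each $\ell$. Thus
\eqref{ball} implies that $G$ is nondegenerate, and hence that its law has a
bounded density.

\begin{proof}
Let $d_j$ be the weight of $G_j$ and let $g_j$ be its symbol. We use induction
on $d=\max d_j$. If $d=1$, the $g_j$ are linearly independent linear forms, so
some minor is a nonzero constant.

Let $d\ge2$ and put $e=\sum_j(d_j-1)\ge1$. Since $\partial_iG_j\in\Pk_{d-1}$,
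Proposition~\ref{free} and \eqref{symbol} show that
\[
\det(\partial_iG_j)_{i\in I}=p_I(Y),
\]
where $p_I$ is a real polynomial of weight at most $e$ in variables of weight
less than $d$. The part of $p_I$ of weight $e$, evaluated at $y$, is
$\det(\partial_ig_j)_{i\in I}$.

We define $I_\ell$ and finite sets $\Gamma_\ell\subset\Gamma$ recursively,
starting with $\Gamma_0=\emptyset$. Let $I_\ell$ be given by Lemma~\ref{minor}
with $\Gamma'=\Gamma_{\ell-1}$, put $p_\ell=p_{I_\ell}$, and let $\Gamma_\ell$
consist of $\Gamma_{\ell-1}$ and the indices of all variables in $p_\ell$.
Denote the block of variables with indices in
$\Gamma_\ell\setminus\Gamma_{\ell-1}$ by $t_\ell\in\R^{n_\ell}$.

Then $p_\ell=p_\ell(t_1,\ldots,t_\ell)$, and by the choice of $I_\ell$ it
contains a monomial of weight $e$ in $t_\ell$ alone. Regard $p_\ell$ as a
polynomial in $t_\ell$ with coefficients in $\R[t_1,\ldots,t_{\ell-1}]$. Since
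$p_\ell$ has weight at most $e$, the coefficient of this monomial is a nonzero
constant. Hence, for $\rho\ge1$, the supremum of $|p_\ell|$ over
$t_\ell\in[-\rho,\rho]^{n_\ell}$ has a positive lower bound that is independent
of $\rho$ and $t_1,\ldots,t_{\ell-1}$.

Take $L\ge2eN$ and let $M=n_1+\cdots+n_L$. Applying \eqref{remez} successively
in $t_L,\ldots,t_1$ we get
\[
\operatorname{vol}\Big\{t\in[-\rho,\rho]^M;\
\max_{\ell\le L}|p_\ell(t)|\le\epsilon\Big\}\le C\rho^M\epsilon^{L/e}
\le C\rho^M\epsilon^{2N}.
\]
By the induction hypothesis the vector $Z=(Y_a)_{a\in\Gamma_L}$ has a bounded
density. The left hand side of \eqref{ball} is therefore at most
\[
C\rho^M\epsilon^{2N}+\gamma\{|Z|>\rho\}.
\]
Choose $\rho=\epsilon^{-N/M}$. Since $Z$ has moments of all orders, both terms
are $O(\epsilon^N)$.
\end{proof}

\section{Division in $\D'$ and $\D$}\label{main}

Throughout this section $F$ is an $r\times s$ matrix with entries in $\Pk$.

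\begin{thm}\label{inj}
Let $S\in(\D')^r$. The system $FT=S$ has a solution $T\in(\D')^s$ if and only
if $bS=0$ for every row $b\in\Pk^r$ such that $bF=0$.
\end{thm}

In algebraic terms, $\operatorname{Ext}^1_\Pk(M,\D')=0$ for every finitely
presented $\Pk$-module $M$.

\begin{ex}
Let $F$ be a single nonzero Wiener polynomial. Since $\Pk$ is a domain there is
no compatibility condition, and so multiplication by $F$ is surjective on
$\D'$. In particular there is a Watanabe distribution $T$ with $FT=1$.
\end{ex}

\begin{thm}\label{formal}
(i) Let $\Psi\in\D^r$. The system $FU=\Psi$ has a solution $U\in\D^s$ if and
only if, for each $n$, its restriction to almost every $n$-slice has a formal
power series solution at every point of the slice.

\smallskip\noindent
(ii) The subspace $F\D^s$ is closed in $\D^r$, and the solution $U$ can be
chosen to depend linearly and continuously on $\Psi\in F\D^s$.

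\smallskip\noindent
(iii) Each solution of $FU=0$ in $\D^s$ is a finite linear combination, with
coefficients in $\D$, of solutions in $\Pk^s$. In other words, $\D$ is a flat
$\Pk$-module.
\end{thm}

\begin{remark}
One cannot restrict to a fixed $n$ in (i), even for quadratic $F$. Indeed,
$F=x_1^2+\cdots+x_{n+1}^2$ has no zeros on almost every $n$-slice, but
$1/F\notin\D$. The slices depend on the choice of orthonormal basis of $H$. It
follows from the theorem that the condition in (i) does not.
\end{remark}

Both theorems are proved in Section~\ref{proofs}. Before that we give an
application, and show that the system must be finite.

\subsection{Quotients and negative moments}
Let $F\ne0$ be a single Wiener polynomial and let $\Psi\in\D$.
Theorem~\ref{formal} says that if $\Psi/F$ extends smoothly across the zeros of
$F$ on almost every slice, then this quotient and all its Malliavin derivatives
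automatically have moments of all orders. The case $\Psi=1$ leads to the
following substitute for the \L ojasiewicz inequality.

\begin{cor}\label{moments}
For $F=(F_1,\ldots,F_s)\in\Pk^s$ the following are equivalent.

\smallskip\noindent
(a) For each $n$, the $F_j$ have no common zero on almost every $n$-slice.

\smallskip\noindent
(b) There are $U_j\in\D$ such that $\sum F_jU_j=1$.

\smallskip\noindent
(c) $1/|F|\in L^p(\gamma)$ for all $p<\infty$.
\end{cor}

\begin{proof}
Theorem~\ref{formal}\,(i) gives the equivalence of (a) and (b), and (b) implies
(c) since $1/|F|\le|U|$. If (c) holds, then by the chain rule
$(|F|^2+\epsilon)^{-1}$ converges in $\D$ when $\epsilon\to0$. Thus we can take
$U_j=\bar F_j/|F|^2$ in (b).
\end{proof}

The Malliavin determinant of a vector of real Wiener polynomials is itself a
Wiener polynomial. Hence such a vector is nondegenerate if and only if this
determinant has no zero on almost every $n$-slice, for each $n$.

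\subsection{Infinite systems}
In finite dimension the tempered distributions form an injective module over
the polynomials. The next example shows that Theorem~\ref{inj} cannot be
improved that far.

\begin{ex}
Define $\delta_n\in\D'$ by
$\langle\delta_n,\Phi\rangle=\int\Phi(0,x'')\,d\gamma$, where the first $n$
variables are set to zero. Then $x_i\delta_n=0$ for $i\le n$. Consider the
system
\begin{equation}\label{infinite}
x_iT=x_i(\delta_1+\cdots+\delta_{i-1}),\qquad i=1,2,\ldots.
\end{equation}
The first $N$ equations are solved by $\delta_1+\cdots+\delta_N$, so all
compatibility conditions are fulfilled. Assume that $T$ solves
\eqref{infinite} and that $|\langle T,\Phi\rangle|\le C\|\Phi\|_{m,p}$. Take
$i>mp+1$ and $\phi\in C_0^\infty(\R^{i-1})$ with $\phi\ge0$ and $\phi(0)=1$,
and put $\phi_\epsilon=\phi(x_1/\epsilon,\ldots,x_{i-1}/\epsilon)$. Testing the
$i$th equation on $x_i\phi_\epsilon$ we get
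\[
1=\langle\delta_{i-1},x_i^2\phi_\epsilon\rangle\le
\langle T,x_i^2\phi_\epsilon\rangle=O\big(\epsilon^{(i-1)/p-m}\big),
\]
which is false for small $\epsilon$.
\end{ex}

\section{Proof of Theorems \ref{inj} and \ref{formal}}\label{proofs}

By Proposition~\ref{free} we can write $F=P(G)$, where $G=(G_1,\ldots,G_k)$,
$k\ge1$, is a tuple of distinct generators and $P$ is a matrix over
$\C[y_1,\ldots,y_k]$. In this section $y$ is the coordinate on $\R^k$. We will
construct continuous linear operators
\[
\Ek\colon\D\to\Sk(\D),\qquad \Rk\colon\Sk(\D)\to\D
\]
such that
\begin{equation}\label{retract}
\Ek(G_i\Phi)=y_i\,\Ek\Phi,\qquad \Rk(y_iW)=G_i\,\Rk W,\qquad \Rk\Ek\Phi=\Phi .
\end{equation}
Here $\Rk$ is the restriction to the graph $y=G(x)$. Roughly speaking,
$\Ek\Phi(y)$ is the value of $\Phi$ at a point near $x$ where $G=y$.

Let us first draw the conclusions from \eqref{retract}. If $\Psi=FU$, then
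$\Ek\Psi=P\,\Ek U$. Conversely, if $\Ek\Psi=PW$, then $\Psi=F\,\Rk W$. Thus
\begin{equation}\label{member}
\Psi\in F\D^s\quad\Longleftrightarrow\quad\Ek\Psi\in P\Sk(\D)^s .
\end{equation}
By Lemma~\ref{schwartz}\,(i) it follows that $F\D^s$ is closed. If $\mathcal K$
is the right inverse in Lemma~\ref{schwartz}\,(iii), then
$U=\Rk\mathcal K\Ek\Psi$ solves $FU=\Psi$. This proves
Theorem~\ref{formal}\,(ii).

If $FU=0$, then $P\,\Ek U=0$. By Lemma~\ref{schwartz}\,(ii), $\Ek U=QW$ for
some $W$, and so $U=Q(G)\Rk W$. Since $FQ(G)=0$ we get
Theorem~\ref{formal}\,(iii).

The condition in Theorem~\ref{inj} is clearly necessary. Assume that it holds,
and consider the functional
\[
F^tU\mapsto\langle S,U\rangle,\qquad U\in\D^r,
\]
on $F^t\D^r\subset\D^s$. It is well-defined by Theorem~\ref{formal}\,(iii)
applied to the transpose $F^t$. It is continuous by Theorem~\ref{formal}\,(ii).
Any Hahn--Banach extension $T$ to $\D^s$ satisfies $FT=S$, and so
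Theorem~\ref{inj} follows.

What is left is to construct the operators and to prove
Theorem~\ref{formal}\,(i).

\subsection{Local inverses}
Let $d$ be the largest weight of the $G_i$. Let $V$ be the finite-dimensional
space of polynomial mappings $q\colon\R^k\to\R^k$ of degree at most $d$ with
$q(0)=0$, equipped with a Euclidean norm. For $j\ge1$ put
\[
K_j=\{q\in V;\ |q|\le2^j,\ |\det q'(0)|\ge2^{-j}\}.
\]
We say that a sequence of smooth functions $u_j$ is \emph{moderate} if for each
$m$ there is a constant $C$ such that $\|u_j\|_{C^m}\le C2^{Cj}$ for all $j$.

\begin{lma}\label{inverse}
There are moderate sequences $\chi_j\in C_0^\infty(V)$,
$\psi_j\in C_0^\infty(\R^k\times V)$, and
$\tau_j\in C_0^\infty(\R^k\times V,\R^k)$ such that

\smallskip\noindent
(a) $0\le\chi_j\le1$, $\chi_j=1$ near $K_j$, and $\supp\chi_j\subset K_{j+1}$;

\smallskip\noindent
(b) $\psi_j(0,q)=1$ and $\tau_j(0,q)=0$ for $q\in K_{j+1}$;

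\smallskip\noindent
(c) $|\tau_j|\le1$, and for $(v,q)$ in a neighborhood of $\supp\psi_j$ we have
$|v|\le1$ and $q(\tau_j(v,q))=v$.
\end{lma}

\begin{proof}
Let $t=2^{-j}\le1/2$. The constants $C,a,b,c$ below only depend on $V$. If
$q\in K_{j+2}$, then $|q'(0)^{-1}|\le Ct^{-k}$, and
$|q'(h)-q'(0)|\le Ct^{-1}|h|$ for $|h|\le1$. Thus, if $a$ is large,
\[
|q'(0)^{-1}(q'(h)-q'(0))|\le1/2,\qquad |h|\le t^a .
\]
By the contraction principle there is $b>0$ such that $q(h)=v$ has a unique
solution $h=\tau(v,q)$ with $|h|<t^a$ whenever $|v|<t^b$. It is smooth in
\[
O_j=\{|v|<t^b\}\times\operatorname{int}K_{j+2},
\]
and $\tau(0,q)=0$. Since $|q'(\tau)^{-1}|\le2Ct^{-k}$, implicit differentiation
shows that each derivative of $\tau$ is bounded in $O_j$ by a fixed power of
$1/t$.

If $c$ is large, then $K_{j+1}$ contains the $t^c$-neighborhood of $K_j$, and
$O_j$ contains the $t^c$-neighborhood of $\{0\}\times K_{j+1}$. Mollifying
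characteristic functions at the scale $t^c$ we get moderate sequences $\chi_j$,
$\psi_j$, and $\tilde\psi_j$, with values in $[0,1]$, such that (a) holds,
$\psi_j=1$ on $\{0\}\times K_{j+1}$, $\tilde\psi_j=1$ near $\supp\psi_j$, and
$\tilde\psi_j$ has compact support in $O_j$. Finally put
$\tau_j=\tilde\psi_j\tau$.
\end{proof}

Let $I_\ell$ and $\Delta_\ell$ be as in Proposition~\ref{small}. We identify
$\R^{I_\ell}$ with $\R^k$ and define $J_\ell\colon\Omega\to V$ by
\[
J_\ell(x)(h)=G(x+h)-G(x),\qquad h\in\R^{I_\ell}.
\]
Then $\det J_\ell'(0)=\Delta_\ell$. By \eqref{taylor} the coefficients of
$J_\ell$ are of the form $\partial^\beta G_i/\beta!$. Since
$|D^m\partial^\beta G_i|\le|D^{m+|\beta|}G_i|$, they stay in a bounded subset
of $\D$ when $\ell$ varies.

Let $\Omega_0=\Omega$, and for $j\ge1$ let $\Omega_j$ be the set where
$J_\ell\notin K_j$ for all $\ell\le j$. We claim that
\begin{equation}\label{rare}
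\gamma(\Omega_j)=O(2^{-Nj})\quad\text{for every } N.
\end{equation}
In fact, take $L$ as in \eqref{ball}. If $j\ge L$, then at each point of
$\Omega_j$ either $\max_{\ell\le L}|\Delta_\ell|<2^{-j}$, or $|J_\ell|>2^j$ for
some $\ell\le L$. So \eqref{rare} follows from \eqref{ball} and Chebyshev's
inequality.

Order the pairs $\iota=(j,\ell)$, $1\le\ell\le j$, lexicographically, and put
\[
\theta_\iota=\chi_j(J_\ell)\prod_{(j',\ell')<(j,\ell)}
\big(1-\chi_{j'}(J_{\ell'})\big).
\]
By Lemma~\ref{inverse}\,(a),
\begin{equation}\label{unity}
\sum_{\iota\le(j,j)}\theta_\iota=1\quad\text{outside }\Omega_j,
\end{equation}
and $\theta_\iota$ vanishes together with all its Malliavin derivatives outside
$\Omega_{j-1}$. There are at most $j^2$ factors in $\theta_\iota$, all bounded
by $1$, and a derivative of order $m$ falls on at most $m$ of them. Hence for
each $m$ and $p$ there is a constant $C$, independent of $\iota$, such that
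\begin{equation}\label{theta}
\|\theta_\iota\|_{m,p}\le C2^{Cj}.
\end{equation}

\subsection{The operators $\Ek$ and $\Rk$}
For $\iota=(j,\ell)$ and $y\in\R^k$ let
$s_\iota(y)=\tau_j(y-G,J_\ell)$, considered as a random vector in
$\R^{I_\ell}$. For $\Phi\in\Pk$ we define
\begin{equation}\label{ext}
\Ek_\iota\Phi(y)=\theta_\iota\,\psi_j(y-G,J_\ell)\,
\Phi\big(x+s_\iota(y)\big).
\end{equation}
By \eqref{taylor} this is a finite sum of terms
\begin{equation}\label{simple}
u(y-G,J_\ell)\,\Theta,\qquad u\in C_0^\infty(\R^k\times V),\quad\Theta\in\D .
\end{equation}
Such a term is a smooth function of $y$ with values in $\D$, and it is bounded
in each norm. The class of finite sums of such terms is stable under
$\partial/\partial y_i$, and also under multiplication by
$y_i=(y_i-G_i)+G_i$. Thus $\Ek_\iota\Phi\in\Sk(\D)$.

\begin{lma}\label{converge}
Each $\Ek_\iota$ extends to a continuous operator $\D\to\Sk(\D)$. The series
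$\Ek\Phi=\sum_\iota\Ek_\iota\Phi$ converges in $\Sk(\D)$ for each $\Phi\in\D$
and defines a continuous operator.
\end{lma}

\begin{proof}
Fix $m,p\ge1$ and multi-indices $\mu,\beta$. By the chain rule,
$y^\mu\partial_y^\beta\Ek_\iota\Phi(y)$ is a sum of terms
\[
\theta_\iota\,G^\nu\,u_j(y-G,J_\ell)\,
(\partial^\alpha\Phi)\big(x+s_\iota(y)\big),
\qquad|\nu|\le|\mu|,\quad|\alpha|\le|\beta|,
\]
where $u_j$ is a moderate sequence. The number of terms is independent of
$\iota$ and $\Phi$. Since the $J_\ell$ are bounded in $\D$, each norm of
$u_j(y-G,J_\ell)$ and of $s_\iota(y)$ is at most $C2^{Cj}$, uniformly in $y$
and $\ell$. By \eqref{theta}, Lemma~\ref{shift}, and H\"older's inequality
there are therefore $C,m',p'$, independent of $\iota$, $y$, and $\Phi\in\Pk$,
such that
\[
\|y^\mu\partial_y^\beta\Ek_\iota\Phi(y)\|_{m,2p}\le C2^{Cj}\|\Phi\|_{m',p'}.
\]
Because of the factor $\theta_\iota$, the functional on the left and its
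Malliavin derivatives vanish outside $\Omega_{j-1}$. Another application of
H\"older's inequality gives
\[
\|y^\mu\partial_y^\beta\Ek_\iota\Phi(y)\|_{m,p}\le
C2^{Cj}\gamma(\Omega_{j-1})^{1/(2p)}\|\Phi\|_{m',p'}.
\]
There are $j$ indices $\iota$ for each $j$, so by \eqref{rare} these bounds are
summable. Since $\Pk$ is dense in $\D$ the lemma follows.
\end{proof}

By Lemma~\ref{inverse}\,(c),
\begin{equation}\label{level}
G\big(x+s_\iota(y)\big)=G+J_\ell\big(s_\iota(y)\big)=y
\end{equation}
whenever $(y-G,J_\ell)$ is close to $\supp\psi_j$. Therefore
$\Ek_\iota(G_i\Phi)=y_i\,\Ek_\iota\Phi$ for $\Phi\in\Pk$. The first identity in
\eqref{retract} follows by summation and continuity.

For $W\in\Sk(\D)$ let $\widehat W$ be the Fourier transform with respect to
$y$, and put
\[
\Rk W=(2\pi)^{-k}\int_{\R^k}e^{i\xi\cdot G}\,\widehat W(\xi)\,d\xi .
\]
Each norm of $e^{i\xi\cdot G}$ grows at most polynomially in $\xi$, so $\Rk$ is
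a continuous operator $\Sk(\D)\to\D$. By Fourier inversion,
$\Rk(f\otimes\Theta)=f(G)\Theta$ for $f\in\Sk$ and $\Theta\in\D$. Such tensors
span a dense subspace of $\Sk(\D)$, and so the second identity in
\eqref{retract} holds.

Again by Fourier inversion, $\Rk$ maps \eqref{simple} to $u(0,J_\ell)\Theta$.
Since $J_\ell\in K_{j+1}$ where $\theta_\iota\ne0$, Lemma~\ref{inverse}\,(b)
gives $\Rk\Ek_\iota\Phi=\theta_\iota\Phi$ for $\Phi\in\Pk$. The partial sums of
$\sum_\iota\theta_\iota\Phi$ thus tend to $\Rk\Ek\Phi$ in $\D$. By
\eqref{unity} and \eqref{rare} they tend to $\Phi$ in probability. Hence
$\Rk\Ek\Phi=\Phi$ on $\Pk$, and by continuity on $\D$. This completes the proof
of \eqref{retract}.

\subsection{Formal solvability}
We finally prove Theorem~\ref{formal}\,(i). If $FU=\Psi$ with $U\in\D^s$, then
on almost every $n$-slice this is an identity between smooth functions. The
Taylor series of $U$ are then formal solutions.

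Conversely, assume that the formal condition holds. By \eqref{member} and
Lemmas~\ref{schwartz}\,(i) and~\ref{converge} it is enough to see that
\begin{equation}\label{goal}
\langle\Lambda,\Ek_\iota\Psi\rangle=0
\end{equation}
in $\D$ for each $\iota=(j,\ell)$ and each $\Lambda\in\Nk(P)$. Let $\Lambda$
have support at $y^0$, and take $n\ge\max I_\ell$.

Choose a sequence in $\Pk^r$ that tends to $\Psi$ in $\D^r$, and also in
$C^\infty$ on almost every $n$-slice, cf.\ Section~\ref{slices}. Passing to the
limit in \eqref{ext} we find that, for almost every $x$, the value at $x$ of
the left hand side of \eqref{goal} is $\langle\Lambda,f_x\rangle$, where $f_x$
is the smooth function
\[
f_x(y)=\theta_\iota(x)\,\psi_j\big(y-G(x),J_\ell(x)\big)\,\Psi(z(y)),
\qquad z(y)=x+\tau_j\big(y-G(x),J_\ell(x)\big).
\]
Notice that $z(y)$ stays in the $n$-slice through $x$. We may assume that the
system is formally solvable at every point of this slice.

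If $(y^0-G(x),J_\ell(x))\notin\supp\psi_j$, then $f_x$ vanishes near $y^0$.
Otherwise $G(z(y))=y$ near $y^0$ by \eqref{level}. Let $\widehat U$ be a formal
solution of $P(G)\widehat U=\Psi$ at the point $z(y^0)$ of the slice. Composing
with the Taylor series of $z$ at $y^0$ we get
\[
\Psi\circ z=P\cdot(\widehat U\circ z)
\]
as formal power series at $y^0$. Thus in both cases the Taylor series of $f_x$
at $y^0$ belongs to $P\,\C[[y-y^0]]^s$. Since $\Lambda P=0$ it follows that
$\langle\Lambda,f_x\rangle=0$. This proves \eqref{goal}, and with it
Theorem~\ref{formal}. \qed

\end{document}
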